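\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\vep}{\varepsilon}
\newcommand{\Var}{{\textup{Var}}}
\newcommand{\Cov}{{\textup{Cov}}}
\newcommand{\Corr}{{\textup{Corr}}}

\begin{document}

\title{A short proof of noise sensitivity\\ for mean field stable matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Assign i.i.d.\ exponential costs to the edges of $K_{n,n}$, form the stable matching, and form it again after each cost has been resampled with probability $\vep$. Ahlberg, Deijfen and Sfragara proved that, when $\vep\log n\to\infty$, the most expensive edges are replaced with high probability and the two total costs are asymptotically uncorrelated. We give a short proof of both results, based on a union bound and the law of total covariance. The error bounds obtained decay exponentially in $\vep\log n$. With one additional lemma, the method also shows that the threshold for decorrelation is of order $1/n$, and not $1/\log n$ as had been conjectured.
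\end{abstract}

\section{Introduction}

Suppose that the members of two groups are to be paired off, and that everyone has preferences among the members of the other group. Following Gale and Shapley \cite{GS}, a pairing is called stable if no two individuals would both gain by leaving their partners for each other. We are interested in how the stable pairing reacts to noise when the preferences come from random costs.

Let $V$ and $V'$ be the two vertex classes of the complete bipartite graph $K_{n,n}$, and give the edges independent exponential costs $\omega(e)$ with mean 1. In a given matching, let $c(v)$ be the cost of the edge covering $v$, with $c(v)=\infty$ if there is no such edge. The matching is \textbf{stable} if no edge $(v,w)$ satisfies $\omega(v,w)<\min\{c(v),c(w)\}$. Such a matching is produced as follows.\medskip

\noindent\textbf{Greedy algorithm.} Let each edge $e$ arrive at time $\omega(e)$. Accept it if both its endpoints are unmatched at that time, and reject it otherwise.\medskip

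The outcome is stable, since every rejected edge has an endpoint that is matched more cheaply. The costs are almost surely distinct, and induction over the arrivals then shows that any stable matching agrees with all decisions of the algorithm. We write $S$ for this unique stable matching, which is perfect, and $C$ for its total cost.

The model was analyzed by Ahlberg, Deijfen and Sfragara \cite{ADS}, in parallel with the work of Aldous \cite{Aldous} on the minimal matching, and other cost distributions were later treated in \cite{ADL}. The main findings of \cite{ADS} concern noise sensitivity, in the spirit of Benjamini, Kalai and Schramm \cite{BKS}. Resampling a small proportion of the costs preserves most of $S$, but it replaces the most expensive edges and decorrelates $C$. The purpose of this note is to give a short and self-contained proof of the two sensitivity theorems.

\subsection{Results}

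Let $\vep\in(0,1]$ and let $\omega'$ be an independent copy of $\omega$. Independently of both, let $R$ contain each edge independently with probability $\vep$. The perturbed configuration $\omega_\vep$ equals $\omega'$ on $R$ and $\omega$ elsewhere. Objects built from $\omega_\vep$ are marked by $\vep$, as in $S^\vep$, $C^\vep$ and $c^\vep(v)$. We write $L_0(m)$ and $L_\vep(m)$ for the sets of endpoints of the $m$ most expensive edges of $S$ and $S^\vep$, respectively.

\begin{theorem}[The most expensive edges]\label{thm:tail}
Let $1\le m\le n$ and $\vep\in(0,1]$. With probability at least $1-100\,m\,n^{-\vep/10}$, the sets $L_0(m)$ and $L_\vep(m)$ are disjoint and no edge with both endpoints in $L_0(m)$ belongs to $S^\vep$.
\end{theorem}

Since $n^{\vep/10}\ge(\vep\log n)/10$, the probability tends to 1 when $m\ll\vep\log n$, which is \cite[Theorem 1.5]{ADS}. Our second result contains \cite[Theorem 1.6]{ADS}, which states that the correlation tends to 0 when $\vep\log n\gg1$.

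\begin{theorem}[The total cost]\label{thm:cost}
For all $n\ge1$ and $\vep\in(0,1]$, we have
$$
\big|\Corr(C,C^\vep)\big|\le200\,n^{-\vep/15}.
$$
\end{theorem}

It is conjectured in \cite[Section 1.5]{ADS} that the costs do not decorrelate when $\vep\log n\ll1$. The lemmas behind the above theorems also allow us to disprove this.

\begin{theorem}[The noise threshold]\label{thm:threshold}
Let $\vep=\vep(n)$. As $n\to\infty$, we have $\Corr(C,C^\vep)\to0$ if $\vep n\to\infty$, and $\Corr(C,C^\vep)\to1$ if $\vep n\to0$.
\end{theorem}

For comparison, Israeli and Peled \cite{IP} have shown that the corresponding threshold for the metric structure of the minimum spanning tree is $n^{-1/3}$.

\subsection{Comparison with the original proof}

The only earlier proof that we know of is the one in \cite[Sections 5 and 6]{ADS}, and we take three ideas from it. The first is to describe the greedy algorithm through independent exponential holding times, which we index from the end, as is also done in \cite{ADL}. The second is to study a vertex by deleting it, as in the cavity method \cite{MP}. The third is that the two runs of the algorithm are independent once their sets of unmatched vertices have separated.

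The argument in \cite{ADS} conditions on $L_0(m)$ and shows, by the second moment method, that each of its vertices finds a cheap new partner. This requires an interlacing lemma for the matchings with and without a vertex, and variance estimates for sums of truncated costs. We instead bound the probability that a given vertex remains unmatched in both runs. This probability has an exact product form, and on the event in question the deletion of the vertex changes nothing, so neither of those ingredients is needed. We also stop both runs at the same deterministic time. This replaces the comparison of random times in \cite[Section 6]{ADS} by the law of total covariance.

\subsection{Outline of proofs}

Fix a small time $t$. Given the rest of the graph, a vertex is unmatched at time $t$ with probability $e^{-\Lambda}$, where $\Lambda\approx\log n$ is a sum of matching costs. The resampled edges give the vertex fresh chances to be matched, so being unmatched in the second run as well costs a further factor of about $n^{-\vep/2}$. By a union bound, it is unlikely that any vertex is unmatched in both runs. This gives Theorem \ref{thm:tail}, proved in Section \ref{sec:tail}. It also makes the two runs independent after time $t$, and Theorem \ref{thm:cost} follows in Section \ref{sec:cost} because little of the variance of $C$ is created before that time. Section \ref{sec:threshold} contains the proof of Theorem \ref{thm:threshold} and is not needed for the other results.

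\subsection{Further work}

We have not optimized the exponents. We expect the conclusion of Theorem \ref{thm:tail} to hold with high probability whenever $m^2\ll\vep n$, but have not proved this. It would also be interesting to find the limiting correlation when $\vep n$ converges to a positive constant.

\section{Sensitivity of the most expensive edges}\label{sec:tail}

In this section we prove Theorem \ref{thm:tail}. We begin with two simple estimates for a single run of the algorithm, and then turn to the two runs together.

\subsection{The greedy process}

Let $U_t=\{v:c(v)>t\}$ be the set of vertices that are unmatched at time $t$. It has the same number $N_t$ of vertices in each class. Define
$$
\Lambda_t=\int_0^tN_s\,ds=\sum_{w\in V}c(w)\wedge t=\sum_{w\in V'}c(w)\wedge t,
$$
and note that $C=\Lambda_\infty$.

Let $\F_t$ be the $\sigma$-field that records the set $R$ and all entries of $\omega$ and $\omega'$ that are at most $t$. It determines both runs up to time $t$. By lack of memory, given $\F_t$, the other entries exceed $t$ by independent Exp(1) amounts. An edge with both endpoints in $U_t$ has not arrived by time $t$, since it would have been accepted. This gives the \textbf{restart property}: given $\F_t$, the run continues as the greedy algorithm on the copy of $K_{N_t,N_t}$ spanned by $U_t$, with i.i.d.\ Exp(1) costs $\omega(e)-t$. The same holds for the perturbed run.

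In particular, $N_t$ is a Markov chain that starts at $n$ and jumps from $k$ to $k-1$ at rate $k^2$. Its holding times $X_k\sim\mbox{Exp}(k^2)$ are independent, so that
\begin{equation}\label{eq:C}
C=\sum_{k=1}^nkX_k\qquad\text{and}\qquad\Var(C)=\sum_{k=1}^n\frac1{k^2}\in[1,2].
\end{equation}

\begin{lemma}\label{lma:one}
For $t\in(0,1]$ and integers $k\ge1$, we have
\begin{itemize}
\item[\rm(i)] $\PP(N_t<k)\le k^2t$, provided that $k\le n$;
\item[\rm(ii)] $\PP\big(\Lambda_t<\log\frac n{6k}\big)\le\frac2{kt}$.
\end{itemize}
\end{lemma}

\begin{proof}
If $N_t<k\le n$, then $X_k\le t$, which gives (i). In (ii) we may assume that $k<n$. The chain reaches $k$ at time $T=\sum_{j=k+1}^nX_j$, and $\Lambda_T=\sum_{j=k+1}^njX_j$. Hence
$$
\E[T]=\Var(\Lambda_T)=\sum_{j=k+1}^n\frac1{j^2}\le\frac1k,\qquad
\E[\Lambda_T]=\sum_{j=k+1}^n\frac1j\ge\log\frac n{2k}\ge\log\frac n{6k}+1.
$$
The event in (ii) thus requires that $T>t$ or $\Lambda_T<\E[\Lambda_T]-1$. By the inequalities of Markov and Chebyshev, these have probability at most $1/(kt)$ and $1/k$, respectively.
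\end{proof}

\subsection{The key lemma}

Let $I_t=U_t\cap U_t^\vep$ be the set of vertices that are unmatched at time $t$ in both runs. For $a,b\in[0,1]$, define $\psi(a,b)$ by
\begin{equation}\label{eq:psi}
e^{-\psi(a,b)}=\PP\big(\omega(e)>a,\ \omega_\vep(e)>b\big)=(1-\vep)e^{-(a\vee b)}+\vep e^{-a-b}.
\end{equation}
The right-hand side is at most $e^{-a}\big(1-\vep(1-e^{-b})\big)\le e^{-a-\vep b/2}$, since $1-e^{-b}\ge b/2$. For $t\in(0,1]$, we therefore have
\begin{equation}\label{eq:Psi}
\Psi_t:=\sum_{w\in V'}\psi\big(c(w)\wedge t,\,c^\vep(w)\wedge t\big)\ge\Lambda_t+\frac\vep2\Lambda_t^\vep.
\end{equation}

\begin{lemma}\label{lma:key}
For $t\in(0,1]$ and $x\in\mathbb R$, we have
$$
\PP\big(I_t\cap V\ne\emptyset,\ \Psi_t\ge x\big)\le ne^{-x}.
$$
\end{lemma}

\begin{proof}
Fix $v\in V$ and carry out both runs on the graph with $v$ deleted. For $w\in V'$, let $a_w$ and $b_w$ be the resulting values of $c(w)\wedge t$ and $c^\vep(w)\wedge t$, and set $\widehat\Psi=\sum_{w\in V'}\psi(a_w,b_w)$. These variables depend only on the edges not incident to $v$.

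Suppose that $v\in U_t$. Then all edges at $v$ that arrived by time $t$ were rejected. Rejected edges do not influence the run, so $c(w)\wedge t=a_w$ for all $w\in V'$. Moreover, each edge $(v,w)$ either arrives after time $t$ or is rejected because $w$ was matched earlier, and in both cases $\omega(v,w)>a_w$. The same reasoning applies to the perturbed run. On the event $\{v\in I_t\}$, we hence have $\Psi_t=\widehat\Psi$ and
$$
\omega(v,w)>a_w,\quad\omega_\vep(v,w)>b_w\qquad\text{for all }w\in V'.
$$
Given the edges not incident to $v$, the displayed event has probability $e^{-\widehat\Psi}$, by \eqref{eq:psi} and independence between edges. Consequently,
$$
\PP(v\in I_t,\ \Psi_t\ge x)\le\E\big[e^{-\widehat\Psi}\,{\bf 1}_{\{\widehat\Psi\ge x\}}\big]\le e^{-x},
$$
and it remains to sum over $v$.
\end{proof}

\begin{proposition}\label{prop:disjoint}
For $t\in(0,1]$, we have $\PP(I_t\ne\emptyset)\le95\,n^{-\vep/5}/t$.
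\end{proposition}

\begin{proof}
Let $k=\lceil n^{\vep/5}\rceil\le2n^{\vep/5}$ and $x=(1+\frac\vep2)\log\frac n{6k}$. By \eqref{eq:Psi} and Lemma \ref{lma:one}(ii), applied to both runs, we have $\PP(\Psi_t<x)\le4/(kt)$. Lemma \ref{lma:key} then gives
$$
\PP(I_t\cap V\ne\emptyset)\le\frac4{kt}+n\Big(\frac{6k}n\Big)^{1+\vep/2}\le\frac4{kt}+15\,k^{3/2}n^{-\vep/2}\le\frac{47\,n^{-\vep/5}}t.
$$
By symmetry, the same bound holds with $V'$ in place of $V$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tail}}

Set $t=n^{-\vep/10}/m$ and consider the following three events:
\begin{itemize}
\item[(a)] $I_t=\emptyset$;
\item[(b)] $N_t\ge m$ and $N_t^\vep\ge m$;
\item[(c)] $\omega'(e)>t$ for all the $m^2$ edges $e$ spanned by $L_0(m)$.
\end{itemize}
By Proposition \ref{prop:disjoint}, Lemma \ref{lma:one}(i) and the independence of $\omega'$ and $\omega$, the probability that one of them fails is at most
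$$
95\,n^{-\vep/5}/t+2m^2t+m^2t=98\,m\,n^{-\vep/10}.
$$
Suppose that all three occur. By (b) we have $L_0(m)\subseteq U_t$ and $L_\vep(m)\subseteq U_t^\vep$, so these sets are disjoint by (a). An edge $e$ spanned by $L_0(m)\subseteq U_t$ has $\omega(e)>t$, and hence $\omega_\vep(e)>t$ by (c). By (a), its endpoints are already matched at time $t$ in the perturbed run, so $e\notin S^\vep$.\qed

\section{Noise sensitivity of the total cost}\label{sec:cost}

Let $B_t$ be the event that some edge has both endpoints in $I_t$. The next lemma shows that the costs are nearly uncorrelated if this event is unlikely at some small time $t$.

\begin{lemma}\label{lma:cov}
For $t\in(0,1]$, we have $|\Corr(C,C^\vep)|\le2\sqrt t+2\,\PP(B_t)$.
\end{lemma}

\begin{proof}
Since $\Var(C)=\Var(C^\vep)\ge1$, it is enough to bound
\begin{equation}\label{eq:total}
\Cov(C,C^\vep)=\Cov\big(\E[C|\F_t],\E[C^\vep|\F_t]\big)+\E\big[\Cov(C,C^\vep|\F_t)\big].
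\end{equation}
Note that $C-\Lambda_t$ is the total cost of the greedy matching on $U_t$ with edge costs $\omega(e)-t$. The restart property and \eqref{eq:C} thus give $\Var(C|\F_t)=\sum_{k\le N_t}k^{-2}\le2$. Subtracting the mean of this from $\Var(C)$ and using Lemma \ref{lma:one}(i), we obtain
$$
\Var\big(\E[C|\F_t]\big)=\sum_{k=1}^n\frac{\PP(N_t<k)}{k^2}\le\int_0^\infty\min\{t,y^{-2}\}\,dy=2\sqrt t.
$$
The same bounds hold for $C^\vep$. By the Cauchy--Schwarz inequality, the first term on the right in \eqref{eq:total} is at most $2\sqrt t$ in absolute value, and $|\Cov(C,C^\vep|\F_t)|\le2$. When $B_t$ fails, the graphs spanned by $U_t$ and $U_t^\vep$ have no edge in common. The costs $C$ and $C^\vep$ are then independent given $\F_t$, so the conditional covariance vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cost}]
Since $B_t\subseteq\{I_t\ne\emptyset\}$, Lemma \ref{lma:cov} and Proposition \ref{prop:disjoint} with $t=n^{-2\vep/15}$ give $|\Corr(C,C^\vep)|\le2n^{-\vep/15}+190\,n^{-\vep/15}$.
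\end{proof}

\begin{remark}[The complete graph]
Theorems \ref{thm:tail} and \ref{thm:cost} also hold on $K_{2n}$, with larger constants. There we set $N_t=|U_t|/2$ and let the sums defining $\Lambda_t$ and $\Psi_t$ run over all vertices, so that $\Lambda_t=2\int_0^tN_s\,ds$ and $C=\Lambda_\infty/2$. The jump rates become $k(2k-1)$. The bound in Lemma \ref{lma:one}(i) is then doubled, while (ii) is unchanged. Lemma \ref{lma:key} becomes $\PP(I_t\neq\emptyset,\Psi_t\ge x)\le2ne^{2-x}$, since $v$ itself contributes $\psi(t,t)\le2$ to $\Psi_t$. Finally, $L_0(m)$ spans at most $2m^2$ edges, and $\Var(C|\F_t)=\sum_{k\le N_t}(2k-1)^{-2}$. The rest of the argument is the same.
\end{remark}

\section{The noise threshold}\label{sec:threshold}

In this section we prove Theorem \ref{thm:threshold}. So far we have only used the resampled edges at the vertex under consideration. When $\vep$ is small, we use instead that the two runs disagree at other vertices. A single such disagreement is tracked in \cite[Lemma 5.2]{ADS}, and here we count all of them. Let
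$$
D_s=\tfrac12\,|U_s\triangle U_s^\vep|\qquad\text{and}\qquad\Delta_t=\int_0^tD_s\,ds,
$$
where $D_s$ is an integer because $|U_s|$ and $|U_s^\vep|$ are even.

\begin{lemma}\label{lma:discrepancy}
If $\vep n\to\infty$, then $\Delta_t\to\infty$ in probability for each fixed $t\in(0,1]$.
\end{lemma}

\begin{proof}
We first show that $D_{1/n}\to\infty$ in probability. Call an edge $e$ special if $\omega(e)\le1/n<\omega_\vep(e)$ and its $2n-2$ adjacent edges cost more than $1/n$ in both configurations. Special edges are vertex disjoint and have their endpoints in $U^\vep_{1/n}\setminus U_{1/n}$, so their number $\xi$ is at most $D_{1/n}$. With $q=e^{-\psi(1/n,1/n)}\ge e^{-2/n}$, we have
$$
\E[\xi]=n^2\,\vep e^{-1/n}(1-e^{-1/n})\,q^{2n-2}\ge(1-o(1))e^{-4}\vep n\to\infty.
$$
Two disjoint edges have exactly two adjacent edges in common, so $\E[\xi^2]\le\E[\xi]+q^{-2}\E[\xi]^2$. Since $q\to1$, Chebyshev's inequality gives $\xi\to\infty$ in probability. It follows that
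$$
r:=\max\Big\{\frac1n,\ \E\Big[\frac1{D_{1/n}+1}\Big]\Big\}\to0.
$$

Next we show that $D_s$ decreases slowly. If both runs accept an edge at the same time, then it is almost surely the same edge, and $D_s$ is unchanged. If only one run accepts an edge, then both endpoints change their membership in $U_s\triangle U_s^\vep$. Hence $D_s$ decreases only in steps of one, and only when an edge spanned by $U_s\setminus U_s^\vep$ is accepted in the original run, or an edge spanned by $U_s^\vep\setminus U_s$ is accepted in the perturbed run. These two sets have $2D_s$ vertices in total, so there are at most $D_s^2$ such edges, and given $\F_s$ each of them arrives at rate 1. The upward jumps of $1/(D_s+1)$ thus have size $1/(D_s(D_s+1))$ and occur at rate at most $D_s^2$. The drift of this process is therefore at most 1, and
\begin{equation}\label{eq:drift}
\E\Big[\frac1{D_s+1}\Big]\le r+s\le2s\qquad\text{for }s\ge r.
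\end{equation}

Finally, for $n$ so large that $r<t$, the Cauchy--Schwarz inequality gives
$$
\Big(\log\frac tr\Big)^2=\Big(\int_r^t\frac{ds}s\Big)^2\le(\Delta_t+1)\int_r^t\frac{ds}{s^2(D_s+1)}.
$$
Dividing by $\Delta_t+1$, taking expectations and using \eqref{eq:drift}, we conclude that $\E[1/(\Delta_t+1)]\le2/\log(t/r)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Assume first that $\vep n\to\infty$, and fix $t\in(0,1]$ and an integer $k\ge1$. Let $\Psi_t'$ be the sum in \eqref{eq:Psi} taken over $V$ instead of $V'$. By \eqref{eq:psi}, we have $\psi(a,b)\ge a\vee b=\frac12(a+b)+\frac12|a-b|$. For each vertex $w$, the difference $|c(w)\wedge t-c^\vep(w)\wedge t|$ is the time that $w$ spends in $U_s\triangle U_s^\vep$ during $[0,t]$. Summing over all vertices therefore yields
$$
\Psi_t+\Psi_t'\ge\Lambda_t+\Lambda_t^\vep+\Delta_t.
$$
If $\Lambda_t$ and $\Lambda_t^\vep$ are at least $\log\frac n{6k}$ and $\Delta_t\ge4\log k$, then one of $\Psi_t$ and $\Psi_t'$ is at least $x=\log\frac{nk}6$. On $B_t$, the set $I_t$ meets both vertex classes. Lemma \ref{lma:one}(ii) and Lemma \ref{lma:key}, the latter applied to each class, hence give
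$$
\PP(B_t)\le\frac4{kt}+\PP(\Delta_t<4\log k)+\frac{12}k.
$$
Sending $n\to\infty$ and then $k\to\infty$, we obtain from Lemma \ref{lma:discrepancy} that $\PP(B_t)\to0$. Lemma \ref{lma:cov} now shows that $\limsup_{n\to\infty}|\Corr(C,C^\vep)|\le2\sqrt t$, where $t$ can be taken arbitrarily small.

Assume next that $\vep n\to0$. If neither $S$ nor $S^\vep$ contains an edge of $R$, then the two runs agree at all times. Indeed, at the first disagreement one of them would accept an edge outside $R$, which arrives at the same time in the other run and is accepted there too. Since $R$ is independent of $\omega$, and also of $\omega_\vep$, it follows that $\PP(C\ne C^\vep)\le2\vep n$. By \eqref{eq:C}, the fourth central moment of $C$ equals $3\Var(C)^2+6\sum_{k\le n}k^{-4}$ and is bounded in $n$. The Cauchy--Schwarz inequality then gives
$$
1-\Corr(C,C^\vep)=\frac{\E[(C-C^\vep)^2]}{2\Var(C)}\le\sqrt{\E[(C-C^\vep)^4]\,\PP(C\ne C^\vep)}\to0.\qedhere
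$$
\end{proof}

\end{document}
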